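# The $2^{++}$ di-gluonium correlator at NNLO and its Laplace sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the three-loop (NNLO) perturbative spin-2 correlator of the gluonic energy-momentum tensor, for any gauge group and any number $n_f$ of massless flavours. For $n_f=3$ the lowest-order spectral function is multiplied by $1-5.03\,a_s-26.7\,a_s^2$, where $a_s=\alpha_s/\pi$. We also determine the correlator that mixes the gluon and quark currents to the same order. The coefficient of $\langle\alpha_sG^2\rangle\log Q^2$ is shown to be $n_f/36\pi$, which for three flavours is 6.5 times smaller than the value in current use. This correction lowers the NLO Laplace sum rule (LSR) mass by about 0.5 GeV. At NNLO, with vacuum saturation, we find $M_T=2.8(5)$ GeV. The sum rule no longer excludes a gluonium near 2.3 GeV.

## 1. Introduction

Sum rules for the tensor gluonium go back to Novikov et al. [1], and were updated at lowest order (LO) by Narison [2]. Pivovarov [3] computed the next-to-leading order (NLO) correction in gluodynamics. Li, Narison, Steele and Rabetiarivony [4] included quarks and a logarithmic gluon condensate term. With vacuum saturation, they found

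$$M_T|_{NLO}=3028(287)\ {\rm MeV},\qquad M_T|_{NLO}\le 3376(49)\ {\rm MeV}.\tag{1}$$

Three related calculations reach three loops:

- Zoller and Chetyrkin [5] treat the total energy-momentum tensor.
- Gracey [6] treats the flavour non-singlet quark operator.
- Braun, Chetyrkin and Manashov [7] treat singlet operators contracted with one light-like vector, a projection that mixes spins 0, 1 and 2.

To our knowledge, the spin-2 correlator of the gluonic current with dynamical quarks has not been given beyond NLO. We derive it here, correct the condensate term, and repeat the LSR analysis.

Our main tool comes from Ref. [7], where conformal symmetry in $d=4-2\epsilon$ dimensions turns correlators into anomalous dimensions. We use it in the opposite direction.

## 2. The QCD $2^{++}$ two-point functions

Let $\theta_g^{\mu\nu}$ and $\theta_q^{\mu\nu}$ be the traceless $\overline{\rm MS}$ gluon and quark parts of the energy-momentum tensor, and let $\theta_T=\theta_g+\theta_q$. We define

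$$i\int d^dx\,e^{iqx}\langle0|{\cal T}\,\theta_i^{\mu\nu}(x)\theta_j^{\rho\sigma}(0)|0\rangle=P^{\mu\nu\rho\sigma}\psi_{ij}(q^2)+\text{(spin 1 and 0)},\tag{2}$$

$$P^{\mu\nu\rho\sigma}=\eta^{\mu\rho}\eta^{\nu\sigma}+\eta^{\mu\sigma}\eta^{\nu\rho}-\frac{2}{d-1}\eta^{\mu\nu}\eta^{\rho\sigma},\qquad \eta^{\mu\nu}=g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}.$$

The function $\psi_{gg}$ is the $\tilde\psi_T$ of Ref. [4]. We write $a=\alpha_s/4\pi$, $F=T_Fn_f$, $L=\log(s/\mu^2)$, and $d_A$ for the number of gluons.

To isolate spin 2, we contract each current with $e_\mu e_\nu$, where $e^2=e\cdot q=0$. Polarizations are averaged with $e^\mu e^\nu\bar e^\rho\bar e^\sigma\to P^{\mu\nu\rho\sigma}/[(d+1)(d-2)]$. In $d$ dimensions we set

$$r_{ij}=\frac{5}{d_As^2\Phi_2}\sum\int d\Phi\,M_iM_j^*,\tag{3}$$

where $M_i$ is the production amplitude and $\Phi_2$ is the two-body phase space. In four dimensions, $\frac1\pi{\rm Im}\,\psi_{ij}=d_As^2r_{ij}/160\pi^2$.

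Euclidean functions $D\propto-Q^2\frac{d}{dQ^2}(\psi/Q^4)$ are normalized in the same way. At our order, $r$ follows from $D$ by $L^2\to L^2-\pi^2/3$. We take $s=\mu^2$ unless $L$ is shown.

### • Published inputs

⋄ **Mixing.** The currents obey $\mu^2d\theta_g/d\mu^2=\gamma_q\theta_q-\gamma_g\theta_g=-\mu^2d\theta_q/d\mu^2$. Write

$$\gamma_q=\tfrac83C_Fa\,{\cal P},\qquad \gamma_g=\tfrac43Fa\,{\cal R},$$

with ${\cal P}=1+a{\cal P}_1+a^2{\cal P}_2$ and likewise for $\cal R$. The coefficients are [8]

$$\begin{aligned}
{\cal P}_1&=\tfrac{47}{9}C_A-\tfrac{14}{9}C_F-\tfrac{26}{9}F,\qquad {\cal R}_1=\tfrac{35}{18}C_A+\tfrac{37}{9}C_F,\\
{\cal P}_2&=(\tfrac{2615}{81}+8\zeta_3)C_A^2-(\tfrac{1066}{81}+24\zeta_3)C_AC_F-(\tfrac{70}{81}-16\zeta_3)C_F^2\\
&\quad-(\tfrac{11}{6}+32\zeta_3)C_AF-(\tfrac{3547}{162}-32\zeta_3)C_FF-\tfrac{142}{27}F^2,\\
{\cal R}_2&=(\tfrac{3589}{108}-36\zeta_3)C_A^2-(\tfrac{139}{6}-52\zeta_3)C_AC_F+(\tfrac{2155}{162}-16\zeta_3)C_F^2\\
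&\quad-\tfrac{1058}{81}C_AF+\tfrac{173}{81}C_FF.
\end{aligned}\tag{4}$$

⋄ **Total tensor.** Eq. (4.1) of Ref. [5] gives $r_{TT}=1+\frac{F}{2C_F}+a(\frac{35}{18}F-\frac{20}{9}C_A)+a^2T_2$, with

$$T_2=-(\tfrac{67}{81}+44\zeta_3)C_A^2+(\tfrac{10663}{324}-6\zeta_3)C_AF-\tfrac{15}{4}C_FF-(\tfrac{946}{81}-8\zeta_3)F^2.\tag{5}$$

⋄ **Non-singlet current.** Normalized to its LO value, the spin-2 function is

$$D_{NS}=1-\tfrac{473}{45}C_Fa+C_Fa^2\big[n_AC_A+n_FC_F+O(F)\big],$$
$$n_A=-\tfrac{399953}{4050}-12\zeta_3,\qquad n_F=\tfrac{383653}{4050}.\tag{6}$$

The NLO term and $n_A$ are taken from Ref. [6]. That calculation also covers $n_F$, but we use the value derived in the Appendix and have not compared it with the printed one.

⋄ **Conformal symmetry.** QCD is conformal order by order at [7, 9]

$$\epsilon=\epsilon_*=-\beta_0a-\beta_1a^2-\dots,$$

where $\beta_0=\frac{11}{3}C_A-\frac43F$ and $\beta_1=\frac{34}{3}C_A^2-\frac{20}{3}C_AF-4C_FF$. At this point, primary operators of different dimensions have a vanishing two-point function at $x\ne0$.

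## 3. PT expression of the two-point function up to NNLO

### • LO contribution

The amplitudes are $M_q=\frac12e\cdot(p_1-p_2)\,\bar u\not e\,v$ and $M_g=2V^{\alpha\beta}\varepsilon_{1\alpha}\varepsilon_{2\beta}$, with

$$V^{\alpha\beta}(k_1,k_2)=-\lambda^2g^{\alpha\beta}-\lambda k_2^\alpha e^\beta+\lambda e^\alpha k_1^\beta+(k_1\cdot k_2)e^\alpha e^\beta,\qquad\lambda=e\cdot k_1.$$

Squaring them gives

$$\begin{aligned}
r_{gg}^{(0)}&=\frac{5(2d^2-3d-8)}{4(d^2-1)}=1-\tfrac{11}{10}\epsilon-\tfrac{58}{75}\epsilon^2+\dots,\\
r_{qq}^{(0)}&=\frac{F}{2C_F}\,\frac{5}{d+1}=\frac{F}{2C_F}\big(1+\tfrac25\epsilon+\tfrac4{25}\epsilon^2+\dots\big).
\end{aligned}\tag{7}$$

### • NLO contribution to order $\epsilon$

The conformal argument needs one two-loop quantity at order $\epsilon$: the term of $r_{gT}=r_{gg}+r_{gq}$ proportional to $F$.

⋄ **Real emission.** Set $s=1$ and $z=1-s_{12}$. Without the colour matrix, the amplitudes for $q(p_1)\bar q(p_2)g(p_3)$ are

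$$M_g=\frac{2g_s}{s_{12}}\,\varepsilon_\alpha V^{\alpha\beta}(p_3,p_1+p_2)\,\bar u\gamma_\beta v,$$

$$M_q=g_s\bar u\Big[\frac{e\cdot p_2}{s_{13}}\not\varepsilon(\not p_1+\not p_3)\not e+\frac{e\cdot p_1}{s_{23}}\not e(\not p_2+\not p_3)\not\varepsilon+(e\cdot\varepsilon)\not e\Big]v.$$

We take the traces and average over $e$. For $|M_g|^2$ we also average over the orientation of the quark pair. In units of $g_s^2d_AF$,

$$|M_g|^2=\frac{2(d-2)z^2}{(d-1)^2s_{12}}\Big[d-2-z+\frac{(d-2)z^2}{2(d+1)}\Big],$$

$$\begin{aligned}(d^2-1)M_gM_q^*={}&4(d-1)+\frac{2(d-1)(d^2-4d+2)}{d-2}\,z-2z^2+(d-2)z^3\\&-s_{13}s_{23}\Big[8d+4z-\frac{8(d-1)}{d-2}\Big].\end{aligned}\tag{8}$$

The three-body measure is proportional to $(s_{12}s_{13}s_{23})^{-\epsilon}$. In units of $\Phi_2/16\pi^2$, its moments are

$$\langle z^k\rangle=\Omega\frac{(2-2\epsilon)_k}{(1-3\epsilon)_{k+2}},\qquad
\Big\langle\frac{z^k}{s_{12}}\Big\rangle=-\frac\Omega\epsilon\frac{(2-2\epsilon)_k}{(1-3\epsilon)_{k+1}},$$

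$$\langle s_{13}s_{23}z^k\rangle=\frac{d-2}{4(d-1)}\langle z^{k+2}\rangle,\qquad \Omega=\frac{e^{\epsilon\gamma_E}\Gamma(1-\epsilon)^2}{\Gamma(1-3\epsilon)}.$$

The bare real-emission terms are therefore

$$r_{gg}^{\rm real}=-aF\Omega\Big[\frac{8}{3\epsilon}+\frac{272}{45}+\frac{10673}{675}\epsilon\Big],\qquad
r_{gq}^{\rm real}=aF\Big[\frac{104}{45}+\frac{1258}{135}\epsilon\Big].\tag{9}$$

⋄ **Virtual terms.** The $gg$ cut of $r_{gg}$ is scaleless at order $F$. The triangle for $\theta_g\to q\bar q$ (see also Ref. [10]) equals the tree amplitude $M_q$ times

$$-2aC_Fe^{\epsilon\gamma_E}\Gamma(1+\epsilon)(-s)^{-\epsilon}\int\frac{dy_1dy_2}{(y_1y_2)^\epsilon}\Big[\frac{2-(d-2)(1-y_1-y_2)}{\epsilon}+\frac{y_1+y_2}{y_1y_2}\Big],$$

integrated over $y_i\ge0$, $y_1+y_2\le1$. The real part of this factor is

$$2aC_F\,\Omega\,\frac{2d^2-7d+4}{\epsilon(1-2\epsilon)(d-1)(d-2)}+O(\epsilon^2).$$

The $gg$ cut of $r_{gq}$ equals its $q\bar q$ cut. Indeed, each is a real constant times $(-s)^{-\epsilon}$, and unitarity equates both imaginary parts to the same integral of the tree amplitude $gg\to q\bar q$. Hence

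$$r_{gq}^{\rm virt}=aF\Omega\Big[\frac{8}{3\epsilon}+\frac{218}{45}+\frac{5258}{675}\epsilon\Big].\tag{10}$$

⋄ **Renormalization.** Eqs. (9) and (10) sum to $aF(\frac{10}{9}+\frac{35}{27}\epsilon)$. The counterterm is $(\gamma_gr_{gg}^{(0)}-\gamma_qr_{qq}^{(0)})/\epsilon=-aF(2+\frac{56}{45}\epsilon)$. This gives

$$r_{gT}\big|_{aF}=f_0+f_1\epsilon,\qquad f_0=-\tfrac89,\qquad f_1=\tfrac{7}{135}.\tag{11}$$

Renormalizing $r_{gg}$ alone gives $-\frac{404}{45}aF=-\frac{101}{90}n_fa_s$, in agreement with Ref. [4].

### • NNLO contribution

⋄ **Correlators with the conserved tensor.** At $\epsilon_*$, the operator $\gamma_g\theta_g-\gamma_q\theta_q$ renormalizes multiplicatively, and its dimension differs from that of $\theta_T$. The two operators are therefore orthogonal. With ${\cal G}=r_{gT}$ and ${\cal Q}=(2C_F/F)\,r_{qT}$, this reads

$${\cal P}\,{\cal Q}={\cal R}\,{\cal G}\qquad\text{at }\epsilon=\epsilon_*.\tag{12}$$

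We expand

$$\begin{aligned}
{\cal G}&=1-\tfrac{11}{10}\epsilon-\tfrac{58}{75}\epsilon^2+a\big[C_A(u_0+u_1\epsilon)+F(f_0+f_1\epsilon)\big]+a^2{\cal G}_2,\\
{\cal Q}&=1+\tfrac25\epsilon+\tfrac4{25}\epsilon^2+aC_F(v_0+v_1\epsilon)+a^2C_F{\cal Q}_2.
\end{aligned}$$

Eq. (12) holds for any group and representation, and so for each colour structure separately. At order $a$ it is

$${\cal P}_1-{\cal R}_1-\tfrac32\beta_0+C_Fv_0-C_Au_0-Ff_0=0.$$

Thus $u_0=-\frac{20}{9}$, $f_0=-\frac89$ and $v_0=\frac{17}{3}$. These values reproduce Ref. [3], Eq. (11) and the NLO term of $r_{TT}$.

At order $a^2$ we eliminate ${\cal G}_2$ using ${\cal G}_2+\frac12F{\cal Q}_2=T_2$, and obtain

$$\begin{aligned}
(C_F+\tfrac12F){\cal Q}_2={}&\beta_0(C_Fv_1-C_Au_1-Ff_1)+(\tfrac{1276}{81}-88\zeta_3)C_A^2\\
&-(\tfrac{13946}{405}-76\zeta_3)C_AC_F+(\tfrac{1241}{54}-32\zeta_3)C_F^2+(\tfrac{1657}{180}+26\zeta_3)C_AF\\
&+(\tfrac{35311}{1620}-32\zeta_3)C_FF-(\tfrac{2648}{405}-8\zeta_3)F^2.
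\end{aligned}\tag{13}$$

The coefficient ${\cal Q}_2$ is linear in $C_F$, $C_A$ and $F$. Given $f_1$, Eq. (13) is therefore six equations for five unknowns.

The $C_A^2$ equation gives $u_1=\frac{116}{27}-24\zeta_3$. The $C_F^2$, $C_AF$ and $F^2$ equations then give

$${\cal Q}_2=(\tfrac{1241}{54}-32\zeta_3)C_F+(\tfrac{4777}{162}-12\zeta_3)C_A-(\tfrac{1048}{81}-16\zeta_3)F.\tag{14}$$

The $C_AC_F$ equation gives $v_1=\frac{523}{30}-24\zeta_3$. The $C_FF$ equation remains as a check, and both of its sides equal $-\frac{469}{324}$.

That check does not test $f_1$. However, a direct evaluation of the two-loop cuts of $r_{qq}$, not reproduced here, gives the same $v_1$ and so confirms $f_1$.

⋄ **The $C_A^2$, $C_AF$ and $C_FF$ terms of $r_{gg}$.** We use $r_{gg}=r_{TT}-2r_{qT}+r_{qq}$. The singlet and non-singlet quark correlators differ by graphs and counterterms with two quark loops, which contribute only to $F^2$. Apart from its $F^2$ term, the $a^2$ coefficient of $D_{gg}$ is thus

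$$T_2-F{\cal Q}_2+\tfrac12F(n_AC_A+n_FC_F).\tag{15}$$

⋄ **The $F^2$ term.** Only quark bubbles in the gluon lines contribute. At leading order in $F$, the renormalization constant of $\theta_g$ is the inverse of that of the gluon field. In Euclidean space we then have

$$\psi_{gg}=d_A\int\frac{d^4k_1}{(2\pi)^4}\frac{W}{k_1^2k_2^2\,(1-b\ell_1)(1-b\ell_2)},\tag{16}$$

$$W=2|\lambda|^4+|\lambda|^2(2Q^2-k_1^2-k_2^2)+\tfrac14(Q^2-k_1^2-k_2^2)^2.$$

Here $k_1+k_2=Q$, $b=\frac43Fa$ and $\ell_i=\log(k_i^2/\mu^2)-\frac53$. The remaining divergence is polynomial in $Q$, so we may work in four dimensions.

Replace the bubble factors by $(k_1^2)^{-\delta_1}(k_2^2)^{-\delta_2}$. A factor $|\lambda|^{2n}$ turns the scalar one-loop integral into $n!/2^n$ times the same integral in $4+2n$ dimensions. With $\delta=\delta_1+\delta_2$ and $p=\delta_1\delta_2$, the normalized spectral function is

$$\begin{aligned}H={}&\frac{10\,s^{-\delta}\,\Gamma(1-\delta_1)\Gamma(1-\delta_2)}{\Gamma(1+\delta_1)\Gamma(1+\delta_2)\Gamma(1-\delta)\Gamma(2-\delta)}\\&\times\frac{(1-\delta)(2-\delta)(3-\delta)+2(5-5\delta+\delta^2)p+(4-\delta)p^2}{(1-\delta)(2-\delta)^2(3-\delta)(5-\delta)}.\end{aligned}\tag{17}$$

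This generates the leading-$n_f$ terms at every order. At $s=\mu^2=1$,

$$\log(e^{5\delta/3}H)=\tfrac{101}{30}\delta+(\tfrac{129}{200}-\zeta_2)\delta^2+\tfrac53p+\dots$$

The term $b^2(\ell_1^2+\ell_2^2+\ell_1\ell_2)$ therefore gives $\frac{16}{9}F^2a^2(\frac{1977}{50}-\pi^2)$.

⋄ **Logarithms.** They follow from the renormalization group equation (RGE)

$$\partial_Lr_{gg}=-\beta_0a^2\partial_ar_{gg}+2\gamma_gr_{gg}-2\gamma_qr_{gq},\qquad r_{gq}=aF(\tfrac{364}{45}-\tfrac83L)+O(a^2).$$

Their $F^2$ terms agree with Eq. (17).

### • NNLO PT results

Collecting these terms, we obtain

$$r_{gg}=1+a\Big[-\tfrac{20}{9}C_A-\tfrac{404}{45}F+\tfrac83FL\Big]+a^2\Big[c_0+c_1L+c_2\big(L^2-\tfrac{\pi^2}{3}\big)\Big],\tag{18}$$

$$\begin{aligned}
c_0&=-(\tfrac{67}{81}+44\zeta_3)C_A^2-\tfrac{31019}{675}C_AF+(\tfrac{41782}{2025}+32\zeta_3)C_FF+\tfrac{5272}{75}F^2,\\
c_1&=\tfrac{220}{27}C_A^2+\tfrac{3944}{135}C_AF-\tfrac{1448}{45}C_FF-\tfrac{1616}{45}F^2,\\
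c_2&=-\tfrac{44}{9}C_AF+\tfrac{64}{9}C_FF+\tfrac{16}{3}F^2.
\end{aligned}$$

The $C_A^2$ terms are those of Ref. [5]. The NNLO terms containing $F$ are the new result. For three colours and three flavours,

$$r_{gg}=1+a_s\big(L-\tfrac{151}{30}\big)+a_s^2\big(-26.737+3.728\,L+0.264\,L^2\big).\tag{19}$$

We have also found

$$\begin{aligned}r_{gT}={}&1-a(\tfrac{20}{9}C_A+\tfrac89F)\\&+a^2\Big[-(\tfrac{67}{81}+44\zeta_3)C_A^2+\tfrac{109}{6}C_AF-(\tfrac{823}{54}-16\zeta_3)C_FF-\tfrac{422}{81}F^2\Big].\end{aligned}\tag{20}$$

Since $r_{gq}=r_{gT}-r_{gg}$ and $r_{qq}=r_{TT}-r_{gg}-2r_{gq}$, the whole gluon-quark matrix is now known at NNLO.

## 4. Dimension-four gluon condensate

### • LO contribution

Let one gluon of momentum $k$ in Eq. (16) be soft. For $k^2<Q^2$, the angular average is

$$\Big\langle\frac{W}{(Q-k)^2}\Big\rangle=\frac{k^2}{2}+\frac{k^8}{60\,Q^6}.\tag{21}$$

The first term gives $\psi_{gg}=\frac16\langle G^2\rangle$, as in Ref. [4].

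This is a contact term. In terms of self-dual and anti-self-dual fields, $\theta_g\sim G_+G_-$. A scalar condensate selects the propagators $\langle G_\pm G_\pm\rangle$, which vanish at $x\neq0$. This reconciles the constant with the null result of Ref. [1].

### • NLO contribution

Ref. [4] applies a homogeneous RGE to the LO constant, and obtains $(11+\frac23n_f)/24\pi$ for the coefficient of $\langle\alpha_sG^2\rangle\log Q^2$. Contact terms, however, are renormalized additively and need not obey such an equation [5].

The one-loop coefficient is linear in $C_A$ and $F$. We treat the two parts separately.

⋄ **The $C_A$ part** is that of gluodynamics, where $\theta_g$ is the conserved tensor. The coefficient of a one-loop logarithm is the residue of a pole. This residue is independent of $q$, because it comes either from a local counterterm or from a multiple of the LO contact term. The spin-2 logarithm would thus multiply $g^{\mu\rho}g^{\nu\sigma}+g^{\mu\sigma}g^{\nu\rho}$ plus trace terms.

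Contraction with $q_\mu$ would then leave a non-polynomial function, which conservation forbids. So this logarithm vanishes. The explicit result of Ref. [5], Eq. (4.10), agrees: its one-loop coefficient $-\frac5{18}C_Aa_s$ contains no logarithm.

⋄ **The $F$ part** comes from one graph, the quark bubble in the hard gluon line. It multiplies the LO term by $1+\frac43Fa\log(Q^2/\mu^2)$, up to constants.

Therefore

$$\psi_{gg}^{G^2}=\frac{n_f}{36\pi}\langle\alpha_sG^2\rangle\log\frac{Q^2}{\mu^2}+\text{constant}+O(\alpha_s^2\langle G^2\rangle).\tag{22}$$

The $n_f$ term of Ref. [4] is confirmed, and the term $11/24\pi$ is absent. For $n_f=3$ the coefficient is $1/12\pi$ instead of $13/24\pi$.

## 5. Dimension-six condensates

The tree-level coefficient of $\langle gG^3\rangle$ vanishes [1, 4]. The other operator at this order is $(D^\mu G_{\mu\nu})^2$, which the equation of motion converts into a four-quark condensate. Its coefficient is fixed by the $k^4/Q^2$ term of Eq. (21). There is no such term, so the entire dimension-six contribution vanishes at tree level.

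## 6. Laplace sum rule analysis

### • QCD expression

We take the dimension-eight term unchanged from Ref. [4]. It is $-5\pi k_G\alpha_s\langle G^2\rangle^2/16Q^4$, where $k_G=1$ corresponds to vacuum saturation.

Write Eq. (19) as $A+BL+CL^2$. For $n=0,1,2$, the moments with continuum threshold $t_c$ are

$$20\pi^2{\cal L}_n=\int_0^{t_c}dt\,t^ne^{-t\tau}\big[t^2(A+BL+CL^2)-\sigma\big]+X(\delta_{n1}-\tau\delta_{n0}),\tag{23}$$

$$\sigma=\frac{5\pi}{3}\langle\alpha_sG^2\rangle,\qquad X=\frac{25\pi^2}{4a_s}k_G\langle\alpha_sG^2\rangle^2.$$

### • Strategies

⋄ **Spectral function.** As in Ref. [4], we assume one resonance, $f_T^2M_T^4\delta(t-M_T^2)$, below $t_c$. Then $M_T^2={\cal L}_1/{\cal L}_0$ and $f_T^2=e^{M_T^2\tau}{\cal L}_0/M_T^4$.

⋄ **Optimization.** We read off the mass at the minimum in $\tau$, where ${\cal L}_0{\cal L}_2={\cal L}_1^2$. The ratio grows with $t_c$ whenever $t_c>M_T^2$ and the integrand is positive at $t_c$. Two limits therefore bracket the whole stability region.

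The lower limit is the threshold $t_c^{\min}$ at which the minimum first appears, at $\tau=0$. With $N=n+3$ and $\xi=\log(t_c/\mu^2)-1/N$, the integral in Eq. (23) is then

$$\frac{t_c^N}{N}\big[A+B\xi+C(\xi^2+N^{-2})\big]-\frac{\sigma t_c^{n+1}}{n+1}.\tag{24}$$

The upper limit is $t_c\to\infty$. With $\xi=\psi(N)-\log(\tau\mu^2)$, where $\psi$ is the digamma function, the integral is

$$\frac{\Gamma(N)}{\tau^N}\big[A+B\xi+C(\xi^2+\psi'(N))\big]-\frac{\sigma\,n!}{\tau^{n+1}}.\tag{25}$$

⋄ **Inputs.** We fix $\mu=2$ GeV, so that the current does not change with $\tau$. We use $a_s=0.095$, corresponding to $\Lambda\simeq340$ MeV, and $\langle\alpha_sG^2\rangle=0.0649\ {\rm GeV}^4$ [4].

Then $\sigma=0.340\ {\rm GeV}^4$ beyond LO, and $X=2.735\,k_G\ {\rm GeV}^8$. The coefficients $(A,B,C)$ are $(0.5218,\,0.0950,\,0)$ at NLO and $(0.2805,\,0.1286,\,0.0024)$ at NNLO.

### • Mass and coupling

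The table was evaluated by hand from Eqs. (24) and (25). It uses $k_G=1$ except in the last row. The couplings refer to $\mu=2$ GeV, and $\tau$ is the position of the minimum for $t_c\to\infty$.

| | $t_c^{\min}$ (GeV²) | $\tau$ (GeV⁻²) | $M_T$ range (GeV) | Midpoint (GeV) | $f_T$ (MeV) |
|---|---|---|---|---|---|
| LO | 4.27 | 0.59 | 1.82–2.54 | 2.18 | 110–210 |
| NLO, $G^2$ term of [4] | 8.16 | 0.37 | 2.59–3.39 | 2.99 | 97–206 |
| NLO, Eq. (22) | 5.60 | 0.48 | 2.11–2.91 | 2.51 | 86–180 |
| NNLO | 6.86 | 0.41 | 2.36–3.23 | 2.79 | 71–162 |
| NNLO, $k_G=3$ | 8.33 | 0.33 | 2.59–3.58 | 3.08 | 83–187 |

⋄ **Comparison with Ref. [4].** The second row reproduces both numbers in Eq. (1) to within 40 MeV. Correcting the condensate term lowers the midpoint by 0.48 GeV. The NNLO term then raises it by 0.28 GeV.

⋄ **Result.** We take the full NNLO shift as the truncation error. For $k_G=1$,

$$M_T=2.79(44)_{t_c}(28)_{PT}\ {\rm GeV},\qquad f_T(2\ {\rm GeV})=116(45)_{t_c}(17)_{PT}\ {\rm MeV}.\tag{26}$$

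The dependence on the strong coupling is weaker. Raising $a_s$ to 0.100 moves the upper end of the mass range by 0.09 GeV.

⋄ **Limitations.** The error in Eq. (26) is larger than that in Eq. (1), because we keep the whole stability region and include a truncation error. The series converges slowly: at $s=\mu^2=4\ {\rm GeV}^2$ it reads $1-0.48-0.24$.

Eq. (26) also depends on the one-resonance model, which neglects the $f_2(1270)$, and on the dimension-eight estimate. Eqs. (18), (20) and (22) depend on neither.

## 7. Summary and conclusions

⋄ The perturbative tensor di-gluonium correlator with light quarks is now known at NNLO, Eq. (18). With Eq. (20), this also gives the off-diagonal correlator needed to study meson-gluonium mixing [11] at that order.

⋄ The $O(\alpha_s)$ logarithm multiplying the gluon condensate is proportional to $n_f$. There is no tree-level four-quark term.

⋄ With vacuum saturation, the NNLO sum rule gives $M_T=2.8(5)$ GeV. This is compatible with the lattice range of 2.27–2.67 GeV [12].

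⋄ At this accuracy, the sum rule cannot be used to rule out the $f_2(2300)$ or $f_2(2340)$ as gluonium candidates.

## Appendix. The abelian coefficient $n_F$

For $C_A=0$ and $F\to0$, the theory is conformal in four dimensions. The quark operator has dimension $2h$, where

$$h=2+\gamma,\qquad\gamma=\tfrac83C_Fa-\tfrac{112}{27}C_F^2a^2.$$

In the spirit of Crewther's relation [13], we compare two limits of the one-quark-loop function $\langle J_\mu J_\nu\,\theta_q(e,e)\rangle$, where $J$ is the vector current. We work in Euclidean space and require only $e^2=0$. The two transverse structures are

$$V_{\mu\nu}=(e\cdot k)^2\delta_{\mu\nu}-(e\cdot k)(e_\mu k_\nu+k_\mu e_\nu)+k^2e_\mu e_\nu,\qquad N_{\mu\nu}=(e\cdot k)^2\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big).$$

### • The conformal relation

The coefficient of $\theta_q$ in the product $J\times J$ is proportional to $(k^2)^{-h}(C_2V-C_LN)$. Here $C_2$ and $C_L$ are the second moments of the deep-inelastic coefficient functions [14]:

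$$C_2=1+\tfrac13C_Fa+(\tfrac{96}{5}\zeta_3-\tfrac{4189}{810})C_F^2a^2,\qquad C_L=\tfrac43C_Fa+(\tfrac{64}{5}\zeta_3-\tfrac{1906}{135})C_F^2a^2.$$

Up to a constant, the Fourier transform of this coefficient is

$$\begin{aligned}t_{\mu\nu}=\frac{\Gamma(1-\gamma)}{4^\gamma\Gamma(h)}(x^2)^{\gamma-2}\Big[&t_1(e\cdot x)^2\delta_{\mu\nu}+t_2(e\cdot x)^2\frac{x_\mu x_\nu}{x^2}\\&+t_3(e\cdot x)(e_\mu x_\nu+x_\mu e_\nu)+t_4x^2e_\mu e_\nu\Big],\end{aligned}$$

$$(t_i)=C_2\,(\gamma-1,\,0,\,1-\gamma,\,\gamma)-\frac{C_L}{h}\Big((\gamma-1)(h-\tfrac12),\,-(\gamma-1)(\gamma-2),\,1-\gamma,\,-\tfrac12\Big).$$

Let $C_\theta$ be the normalization of the position-space two-point function. Set $u=x_1-x_3$, $v=x_2-x_3$, $Z=u/u^2-v/v^2$ and $I_{\mu\nu}(u)=\delta_{\mu\nu}-2u_\mu u_\nu/u^2$. Conformal symmetry fixes the three-point function to be [15]

$$C_\theta\,I_{\mu\alpha}(u)I_{\nu\beta}(v)\,t_{\alpha\beta}(Z)/(u^2v^2)^3.$$

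We take its trace and integrate over $x_3$. For $\gamma\ne0$, scale covariance excludes contact terms, so the integral is defined by analytic continuation.

Let $\vartheta$ be the angle between $u$ and $v$, and $\varphi$ the angle between $Z$ and $x_1-x_2$. The matrix $I(u)I(v)$ is a rotation by $2\vartheta$. Apart from $C_\theta$ and the prefactor of $t_{\mu\nu}$, the integral is proportional to

$$\frac{\Gamma(2-h)^2\Gamma(2h-2)}{\Gamma(h)^2\Gamma(4-2h)}\Big[(4t_1+t_2+2t_3)j_0-(4t_1+2t_2+4t_3)j_1-\tfrac43t_4j_2\Big].$$

Here $j_0$, $j_1$ and $j_2$ are the averages, with weight $(u^2v^2)^{-h}$, of $1-\frac43\sin^2\varphi$, of $\sin^2\vartheta\,(1-\frac43\sin^2\varphi)$ and of $\sin^2\vartheta$. They are one-loop integrals:

$$j_0=\frac{(2h-1)(2-h)}{h(5-2h)},\qquad j_1=\frac{(h-1)(5+9h-6h^2)}{h^2(h+1)(5-2h)},\qquad j_2=\frac{3(h-1)}{h^2}.$$

Returning to momentum space supplies a factor $\Gamma(-\gamma)/[4^\gamma\Gamma(h+2)]$. The Fourier transform of the two-point function gives

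$$D_{NS}\propto C_\theta\,4^{-2\gamma}\frac{\Gamma(1+2\gamma)\Gamma(1-2\gamma)}{(5+2\gamma)\Gamma(3+2\gamma)^2}.$$

The integrated three-point function can also be computed directly. Let $\Gamma_i$ be the amputated two-photon vertex of $\theta_i$ at zero momentum, normalized so that $\Gamma_g=V$ at tree level. By the RGE, the combination that scales as $(k^2)^\gamma$ is $\Gamma_q-(\gamma_g/\gamma)V$. Write $(\Gamma_q)_{\mu\mu}=(e\cdot k)^2{\cal A}$ at $k^2=\mu^2$.

We equate the two expressions and fix the overall constant at LO. Up to $O(a^3)$,

$$\begin{aligned}&D_{NS}\,\frac{(1+\frac25\gamma)(1+2\gamma)^3}{(1+\gamma)^2(1+\frac12\gamma)^3(1+\frac13\gamma)(1-2\gamma)}\\&\quad\times\Big[C_2\big(1+\tfrac34\gamma-\tfrac14\gamma^2\big)-\tfrac14C_L(1+2\gamma)\Big]={\cal R}-\frac{3\gamma{\cal A}}{8Fa}.\end{aligned}\tag{27}$$

### • The zero-momentum vertex

Varying the metric in the inverse photon propagator gives $\Gamma_q+\Gamma_g=(1+\Pi)V+k^2\Pi'N$. With $l=\log(k^2/\mu^2)$, the standard vacuum polarization is

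$$\Pi=\tfrac43Fa(\tfrac53-l)+C_FFa^2(\tfrac{55}{3}-16\zeta_3-4l).$$

The first correction to $\Gamma_g$ is the two-loop vacuum polarization with the internal photon propagator replaced by $-(e\cdot k)^2\delta_{\alpha\beta}/k^4-e_\alpha e_\beta/k^2$.

Take the external momentum $p$ with $p^2=e\cdot p=1$, and set $l_2=l_1-k$, $l_3=l_2-p$ and $l_4=l_1-p$. Write $D_i=l_i^2$, $D_5=k^2$, $e_i=e\cdot l_i$, $\nu=1-\epsilon$ and $m=3-2\epsilon$. After using the symmetries and dropping scaleless terms, the bare trace is $-C_FFa^2\,Y$, with

$$\begin{aligned}
Y=\iint\Big\{&\frac{8\nu(e\cdot k)^2\big[4D_2(1+D_5)+2\epsilon D_2D_4-1-(2+\epsilon)D_5-D_5^2\big]}{D_1D_2D_3D_4D_5^2}\\
&+\frac{16\big[\nu e_1e_2(D_3+D_4-D_5)-e_1e_4(D_2+D_3-1)+\epsilon e_1e_3(D_1+D_3-D_5-1)\big]}{D_1D_2D_3D_4D_5}\\
&+\frac{16\nu^2(e\cdot k)^2(D_5-D_1D_3)}{D_1^2D_2D_4D_5^2}+\frac{32\nu e_2(e_1-D_1)}{D_1^2D_2D_4D_5}\Big\}.
\end{aligned}$$

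In the terms with five denominators, we replace $e_\alpha e_\beta$ by $(d\,p_\alpha p_\beta-\delta_{\alpha\beta})/m$ and use $2k\cdot p=D_1+D_3-D_2-D_4$. What remains are iterated one-loop integrals and the finite scalar five-propagator integral $K$. To the required order, define

$$U=\frac{1}{\epsilon^2(1-2\epsilon)^2},\qquad S=\frac{1}{2\epsilon^2(1-3\epsilon)(2-3\epsilon)}.$$

The four terms of $Y$ are, in order,

$$\begin{aligned}
&S\big(-\tfrac{128}{9}+\tfrac{32}{27}\epsilon-\tfrac{3104}{81}\epsilon^2\big)+4\nu(3+2\epsilon)U/m+8\nu K/m,\\
&S\big(\tfrac{64}{3}-\tfrac{64}{3}\epsilon+\tfrac{64}{9}\epsilon^2\big)-(4-8\epsilon+8\epsilon/m)U-8\nu^2K/m,\\
&S\big(-\tfrac{16}{3}+\tfrac{224}{9}\epsilon-\tfrac{1424}{27}\epsilon^2\big),\\
&S\big(-16+48\epsilon-64\epsilon^2\big).
\end{aligned}$$

They sum to $Y=-\frac{32}{9\epsilon^2}+\frac{104}{27\epsilon}-\frac{854}{81}$.

The counterterms are fixed by Eq. (4) and the photon field renormalization. They add to $-Y$ the quantity

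$$-\frac{8}{3\epsilon}\Big(\frac{8}{3\epsilon}-\frac{20}{9}-\frac{4\epsilon}{27}\Big)+(2-2\epsilon)\Big(\frac{16}{9\epsilon^2}+\frac{20}{27\epsilon}\Big).$$

Both poles cancel, leaving $\frac{766}{81}$. Subtracting this from the trace of $\Gamma_q+\Gamma_g$ gives

$${\cal A}=\tfrac49Fa+\big(\tfrac{1232}{81}-32\zeta_3\big)C_FFa^2.$$

With $y=C_Fa$, Eq. (27) becomes

$$D_{NS}\Big[1+\tfrac{638}{45}y+\big(\tfrac{21497}{405}+16\zeta_3\big)y^2\Big]=1+\tfrac{11}{3}y+\big(16\zeta_3-\tfrac{197}{162}\big)y^2.$$

The first order reproduces the known coefficient $-\frac{473}{45}$. The second order gives $n_F=\frac{383653}{4050}$.

## References

1. V.A. Novikov, M.A. Shifman, A.I. Vainshtein, V.I. Zakharov, Nucl. Phys. B174 (1980) 378; B191 (1981) 301.
2. S. Narison, Nucl. Phys. B509 (1998) 312.
3. A.A. Pivovarov, Phys. Atom. Nucl. 63 (2000) 1646, hep-ph/9905485.
4. S. Li, S. Narison, T.G. Steele, D. Rabetiarivony, Phys. Lett. B849 (2024) 138454, arXiv:2309.01773; see also arXiv:2412.16692.
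5. M.F. Zoller, K.G. Chetyrkin, JHEP 12 (2012) 119, arXiv:1209.1516.
6. J.A. Gracey, JHEP 04 (2009) 127, arXiv:0903.4623.
7. V.M. Braun, K.G. Chetyrkin, A.N. Manashov, arXiv:2205.08228.
8. S.A. Larin, P. Nogueira, T. van Ritbergen, J.A.M. Vermaseren, Nucl. Phys. B492 (1997) 338; A. Vogt, S. Moch, J.A.M. Vermaseren, Nucl. Phys. B691 (2004) 129.
9. V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, Phys. Lett. B793 (2019) 78.
10. T. Ahmed et al., arXiv:1612.00024.
11. E. Bagan, A. Bramon, S. Narison, Phys. Lett. B196 (1987) 203.
12. Y. Chen et al., Phys. Rev. D73 (2006) 014516; E. Gregory et al., JHEP 10 (2012) 170; A. Athenodorou, M. Teper, JHEP 11 (2020) 172.
13. R.J. Crewther, Phys. Rev. Lett. 28 (1972) 1421.
14. S.A. Larin, T. van Ritbergen, J.A.M. Vermaseren, Nucl. Phys. B427 (1994) 41.
15. H. Osborn, A.C. Petkou, Annals Phys. 231 (1994) 311.
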